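\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cI}{\mathcal{I}}

\title{Reducing gammoids to partition matroids\\ by pruning a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid is $k$-colorable if $k$ independent sets cover its ground set. B\'erczi, Schwarcz and Yamaguchi proved that, for $k\geq 2$, the ground set of a $k$-colorable gammoid can be split into classes of size at most $2k-2$ so that every choice of one element from each class is a basis. They also showed that $2k-2$ is best possible. Their proof minimizes a lexicographic potential function, and the later algorithmic proof of Leichter, Moseley and Pruhs is a recursion with seven cases.

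We give a short, self-contained proof of the full theorem. We add up $k$ bipartite matchings, cancel cycles, and prune the resulting forest by one local rule. The bound $2k-2$ then follows from a single double count. The proof also finds the classes in polynomial time.

\medskip
\noindent\textbf{Keywords:} Gammoids, List coloring, Partition matroids, Weak maps
\end{abstract}

\section{Introduction}\label{sec:intro}

Galvin~\cite{galvin} proved that the edges of a bipartite multigraph of maximum degree $k$ can be properly colored from arbitrary lists of size $k$. This can be read as a statement about two partition matroids, and it carries over to other matroids whenever they can be replaced by suitable partition matroids.

A matroid $M=(S,\cI)$ is \textbf{$k$-colorable} if $S$ is the union of $k$ independent sets. A \textbf{partition matroid} is given by a partition of $S$ into non-empty classes, a set being independent if it has at most one element in each class. Its rank is the number of classes, and it is $k$-colorable exactly when no class has more than $k$ elements. A matroid $N$ on $S$ is a \textbf{reduction} of $M$, written $N\preceq M$, if all independent sets of $N$ belong to $\cI$. If the two matroids also have equal rank, then the reduction is \textbf{rank preserving} and we write $N\preceq_r M$. By Galvin's theorem, if two matroids on $S$ both reduce to $\ell$-colorable partition matroids, then $S$ can be colored from arbitrary lists of size $\ell$ so that each color class is independent in both.

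\paragraph{Previous work}
This approach is due to B\'erczi, Schwarcz and Yamaguchi~\cite{bsy}, who found reductions for transversal, graphic and paving matroids. Their main result concerns gammoids.

\begin{restatable}[B\'erczi, Schwarcz and Yamaguchi]{thm}{thmgammoid}\label{thm:gammoid}
Let $k\geq 2$. Every $k$-colorable gammoid $M$ admits a $(2k-2)$-colorable partition matroid $N$ with $N\preceq_r M$. For each $k\geq 2$, some $k$-colorable gammoid has no reduction to a $(2k-3)$-colorable partition matroid.
\end{restatable}

The proof in~\cite{bsy} works in a bipartite graph that represents a dual matroid. It derives an inequality from the base packing theorem and obtains an initial forest from a theorem of Lov\'asz by uncrossing. It then improves the forest along alternating paths of components, measuring progress by a potential with $2r-1$ levels, where $r$ is the rank.

Independently, Im, Moseley and Pruhs~\cite{imp} obtained a weaker decomposition of gammoids through unsplittable flows. Leichter, Moseley and Pruhs~\cite{lmp} later reached the bound $2k-2$ in polynomial time; their theorem is stated without the rank condition. They cancel cycles in a flow and process the remaining trees by a recursion with two base cases and seven recursive cases. Independence is then verified by rerouting paths backwards through the recursion.

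For general matroids, no constant multiple of $k$ bounds the class sizes~\cite{akko,lmp2}. Nevertheless, Berger and Guo~\cite{bg} showed by topological methods that lists of size $2k$ suffice for any two $k$-colorable matroids.

\paragraph{Our results}
We give a new proof of Theorem~\ref{thm:gammoid}, including rank preservation, that uses nothing beyond the definitions. The main observation concerns a rooted bipartite forest with color classes $A$ and $B$. Let each vertex of $B$ keep two edges, going to two of its children whenever it has that many. Then in every component of the pruned forest, at most one vertex of $B$ has lost any edges, and the bound $2k-2$ can be read off by counting edge weights in two ways. A short exchange argument takes care of the rank.

Several ingredients come from earlier work. The bipartite representation is that of Ingleton and Piff~\cite{ip}. The idea of taking the classes from a forest with all degrees in $B$ equal to two is from~\cite{bsy}, and so is the extremal example. Rounding a fractional assignment along a forest goes back at least to Lenstra, Shmoys and Tardos~\cite{lst}, and cycle canceling was applied to the present problem in~\cite{lmp}. In recent work on matroid cups, Arndt, Moseley and Pruhs~\cite{amp} also cancel cycles in a fractional matching, discard isolated edges and root the remaining trees, in order to pass to a series-parallel matroid.

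The closest relative of our pruning step is the clustering lemma of Bansal and Sviridenko~\cite{bs} for the Santa Claus problem. They too cut a weighted forest down to degree two on one side, but they remove light edges leading to children so as to bound the weight of a cluster from below. We remove edges leading to parents and get a bound from above. The contribution of this note is that rule and its analysis, together with the exchange step (Claims~\ref{cl:light} and~\ref{cl:rank}).

\paragraph{Organization}
Section~\ref{sec:preliminaries} fixes notation and recalls the bipartite representation of gammoids. Section~\ref{sec:gammoid} contains the proof of Theorem~\ref{thm:gammoid}.

\section{Preliminaries}\label{sec:preliminaries}

Let $G=(A,B;E)$ be a bipartite graph. For edge weights $w$, the \textbf{weighted degree} $d_w(v)$ is the total weight of the edges at $v$. For a subgraph $C$ and a vertex set $X$, we write $X(C)$ for the set of vertices of $C$ that lie in $X$.

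Following~\cite{bsy}, a \textbf{$B_2$-forest} is an acyclic subgraph in which all vertices of $B$ have degree two. We regard it as spanning, so a vertex of $A$ may form a component on its own. Each component $C$ of a $B_2$-forest is a tree with $2|B(C)|$ edges, hence
\begin{equation}\label{eq:size}
|A(C)|=|B(C)|+1.
\end{equation}

Let $D$ be a digraph on a vertex set $V$, and let $R,S\subseteq V$. In the \textbf{gammoid} on $S$ defined by $D$ and $R$, a set $X\subseteq S$ is independent if there are $|X|$ vertex-disjoint directed paths that start in $R$ and end in $X$. A path may consist of a single vertex. The following description of gammoids is classical~\cite{ip}; we include a proof for completeness.

\begin{lem}[Ingleton and Piff]\label{lem:ip}
For every gammoid $M=(S,\cI)$ of rank $r$, there is a bipartite graph $G=(A,B;E)$ with $S\subseteq A$ and $|A|-|B|=r$ such that a set $X\subseteq S$ is independent if and only if $G-X$ has a matching covering $B$.
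\end{lem}
\begin{proof}
Add $r$ new vertices to $D$, with an arc from each of them to every vertex of $R$, and let the new vertices take the role of $R$. This does not change $M$, since independent sets have at most $r$ elements. So we may assume that $|R|=r$.

Let $A=V$, and let $B$ consist of a copy $v'$ of each $v\in V-R$. Join $v'$ to $v$ and to the tail of each arc entering $v$. A matching of $G-X$ covering $B$ is then the same as an injection $p\colon V-R\to V-X$ such that, for each $v$, either $p(v)=v$ or $p(v)v$ is an arc.

Given $|X|$ disjoint paths from $R$ to $X$, we get such an injection by letting $p(v)$ be the predecessor of $v$ if $v$ lies on one of the paths, and $p(v)=v$ otherwise. Conversely, given $p$, form the sequence $s,p(s),p(p(s)),\dots$ for each $s\in X$, continuing as long as $p$ is defined. As $p$ is injective and takes no value in $X$, no vertex occurs twice, either within one sequence or in two different ones. Hence each sequence ends in $R$, and read backwards, the sequences are disjoint directed paths from $R$ to $X$.
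\end{proof}

\section{Gammoids}\label{sec:gammoid}

\thmgammoid*
\begin{proof}
Let $M=(S,\cI)$ be a $k$-colorable gammoid of rank $r$. We first replace the graph of Lemma~\ref{lem:ip} by a weighted forest $T$. We then prune $T$ to a $B_2$-forest in which every component has at most $2k-2$ vertices in $S$, and finally make sure that every component has at least one. These components will give the classes of $N$.

\begin{cl}\label{cl:forest}
There is a bipartite forest $T=(A,B;E)$ with $S\subseteq A$ and $|A|-|B|=r$, and there are weights $w\colon E\to\{1,\dots,k-1\}$, such that
\begin{enumerate}[(a)]
\item $d_w(v)\leq k-1$ for every $v\in S$, and $d_w(v)=k$ for every other vertex $v$;
\item a set $X\subseteq S$ is independent in $M$ whenever $T-X$ has a matching covering $B$.
\end{enumerate}
\end{cl}
\begin{proof}
Let $G$ be the graph given by Lemma~\ref{lem:ip}. As $M$ is $k$-colorable, it has $k$ bases $I_1,\dots,I_k$ that cover $S$. By the lemma and $|I_j|=r$, each $G-I_j$ has a perfect matching. Let $w(e)$ be the number of these $k$ matchings that contain the edge $e$. Then (a) holds in $G$.

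As long as the edges of positive weight contain a cycle, alternately increase and decrease the weights along it by the same amount, until one of them becomes zero. The cycle is even, so the weighted degrees do not change. In the end the weights are still integers, and the edges of positive weight form a spanning forest of $G$.

By (a), an edge of weight $k$ has both ends outside $S$ and is a whole component of this forest. Delete all such components, and let $T$ be what remains. We removed equally many vertices from the two sides, so $|A|-|B|=r$ holds for $T$, and (a) is unaffected. If $T-X$ has a matching covering $B$, then adding the deleted edges gives a matching of $G-X$ as in Lemma~\ref{lem:ip}. This proves (b).
\end{proof}

Since all weights are less than $k$, property (a) shows that every vertex outside $S$ has degree at least two in $T$. Root each component of $T$ at a vertex of $A$; the words parent and child will always refer to $T$. Then every vertex of $B$ has a parent, and \emph{every vertex outside $S$ has a child}. Call a $B_2$-forest of $T$ \textbf{light} if $|S(C)|\leq 2k-2$ for each of its components $C$.

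\begin{cl}\label{cl:light}
$T$ has a light $B_2$-forest.
\end{cl}
\begin{proof}
If $b\in B$ has only one child, keep both edges at $b$. Otherwise call $b$ \textbf{branching}, and keep only the edges from $b$ to two of its children. The kept edges form a $B_2$-forest.

Let $C$ be one of its components, and let $w(C)$ be the total weight of the edges of $C$. Every vertex of $C$ except the one nearest to the root is joined in $C$ to its parent, so $C$ contains at most one branching vertex. The kept edges have total weight at least $2$ at a branching vertex, and exactly $k\geq 2$ at any other vertex of $B$. Counting $w(C)$ from the side of $B$, and then from the side of $A$ using (a), we obtain
\[
k\,(|B(C)|-1)+2\ \leq\ w(C)\ \leq\ k\,|A(C)|-|S(C)|.
\]
By~\eqref{eq:size}, this says that $|S(C)|\leq 2k-2$.
\end{proof}

The next claim is needed only for the rank.

\begin{cl}\label{cl:rank}
$T$ has a light $B_2$-forest all of whose components meet $S$.
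\end{cl}
\begin{proof}
Choose a light $B_2$-forest $F$ in which as many vertices of $B$ as possible are joined to their parents. Suppose that a component $C$ of $F$ is disjoint from $S$, and let $a$ be a vertex of $C$ farthest from the root. Every vertex of $B$ is joined in $F$ to at least one child, so $a\in A$. As $a\notin S$, it has a child $b$. By the choice of $a$, the vertex $b$ lies in another component $C'$ of $F$, where it is joined to two of its children.

Replace one of these two edges by $ab$. This cuts $C'$ into two parts and attaches one of them to $C$. The result is again a $B_2$-forest, and it is light because $S(C)=\emptyset$. One more vertex of $B$ is now joined to its parent, contrary to the choice of $F$.
\end{proof}

Let $F$ be as in Claim~\ref{cl:rank}. By~\eqref{eq:size}, it has $|A|-|B|=r$ components. The sets $S(C)$, taken over these components, are therefore the classes of a $(2k-2)$-colorable partition matroid $N$ of rank $r$. Let $X$ consist of one element from each class. Orient each component of $F$ away from its vertex in $X$, and match every $b\in B$ to the head of the unique edge leaving $b$. This is a matching of $T-X$ covering $B$, so $X\in\cI$ by (b). Hence $N\preceq_r M$.

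For the second assertion we use the example of~\cite{bsy}. Let $S=S_1\cup\dots\cup S_k$, where $S_i=\{(i,j):\ 1\leq j\leq k,\ j\neq i\}$. Take a set $R$ of $k-1$ further vertices and $k$ more vertices $u_1,\dots,u_k$. For each $i$, add arcs from all of $R$ to $u_i$ and from $u_i$ to all of $S_i$. In the resulting gammoid, a set is independent if and only if it has at most $k-1$ elements and at most one in each $S_i$. Coloring $(i,j)$ with $j$ shows that the gammoid is $k$-colorable.

Now consider any reduction to a partition matroid. It has at most $k-1$ classes, as the gammoid has rank $k-1$. Each $S_i$ lies within a single class, as any two of its elements form a dependent set. So some class contains two of the $k$ sets $S_i$, and has at least $2k-2$ elements.
\end{proof}

\begin{rem}
Given the digraph $D$ and the sets $R$ and $S$, the proof produces the rank preserving reduction in polynomial time. Independence can be tested by a flow computation, so Edmonds' matroid partition algorithm~\cite{edmonds} finds a cover of $S$ by the minimum number of independent sets in polynomial time. These sets are extended greedily to bases. Each cycle cancellation in Claim~\ref{cl:forest} lowers the number of edges of positive weight, and the forest of Claim~\ref{cl:light} is explicit. Starting from that forest, the exchange of Claim~\ref{cl:rank} is repeated while some component misses $S$, which happens at most $|B|$ times.
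\end{rem}

\end{document}
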